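\documentclass[10pt,reqno]{article}
\usepackage[textwidth=145mm,textheight=235mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\gmt}{\widetilde{\Gamma}}
\newcommand{\toto}{\rightrightarrows}

\begin{document}

\title{\textsc{Equivariant Dixmier-Douady Classes\\ beyond Proper Actions}}
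\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact connected group, Sti\'enon identified Meinrenken's class of an equivariant bundle gerbe with its Behrend-Xu-Dixmier-Douady class. We extend this theorem to a class of actions containing all proper actions and all algebraic actions of real reductive groups on smooth affine varieties. We compute the indeterminacy of Meinrenken's class and find the optimal condition on stabilizers for the comparison map to be an isomorphism. For a simple linear group acting on itself by conjugation, the class is well defined exactly when the group is not complex, and we list the groups for which the map is an isomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

Bundle gerbes, due to Murray \cite{Mu}, are geometric representatives of integral cohomology classes of degree 3. When a Lie group $G$ acts on a bundle gerbe over a manifold $M$, there are two ways to extract a real class from it. Meinrenken \cite{Me} uses an equivariant connection and curving, and obtains a class in the Cartan model. Behrend and Xu \cite{BX} pass to the stack $[M/G]$, and obtain a class in simplicial de~Rham cohomology, called the Behrend-Xu-Dixmier-Douady (BXDD) class. A formula of Bursztyn, Crainic, Weinstein and Zhu (BCWZ) \cite{BCWZ} gives a map $\mu$ from the first model to the second. For $G$ compact and connected, Sti\'enon \cite{St} proved that Meinrenken's class is independent of choices, that $\mu$ is an isomorphism, and that $\mu$ carries one class to the other.

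For compact groups the theory has since been completed by Tu-Xu \cite{TX} and lifted to differential cohomology by Park-Redden \cite{PR}; see also \cite{KT,Re}. For noncompact groups, Bott \cite{Bott} and Getzler \cite{Ge} showed that the Cartan model must be corrected by the differentiable cohomology of $G$ with coefficients in forms; see also \cite{GPU}. These corrections vanish for proper actions, by averaging \cite{Cr}. Averaging is not available for a noncompact group acting on a representation, or on itself by conjugation as in \cite{Br}.

Our aim is to treat such actions. We replace averaging by Luna's slice theorem, which leads to the class of \emph{tame} actions. A tame action has a Hausdorff quotient $Q$, in practice the space of closed orbits, and each $z\in Q$ has a stabilizer $H_z$ with maximal compact subgroup $L_z$. The main theorem (Theorem~\ref{main} and Corollary~\ref{stab}) gives the following.
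\begin{itemize}
\item The map $\mu$ always sends Meinrenken's class to the BXDD class.
\item The indeterminacy of Meinrenken's class is exactly the image of $H^1(Q,\mc A)$, for a sheaf $\mc A$ with stalks $\Hom(H_z,\RR)$. The obstruction to globalizing equivariant connections and curvings lies in $H^2(Q,\mc A)$.
\item The map $\mu$ is an isomorphism if all the restrictions $(\mf h_z^*)^{H_z}\to(\mf l_z^*)^{L_z}$ are, and no weaker condition on individual stabilizers suffices.
\end{itemize}
Sti\'enon's theorem is contained in the case $H_z=L_z$. We then settle the conjugation action of every connected simple linear group (Theorem~\ref{simple}). For instance, $\mu$ is an isomorphism for $\SL_n(\RR)$ with $n=3$ or $n\geq5$. For $\SL_n(\CC)$, a single gerbe has a whole line of Meinrenken classes. For $\mathrm{SU}(2,1)$ the map $\mu$ is not onto, so the surjectivity announced in \cite[Theorem~1]{AU} for all connected groups does not hold.

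Two of our tools are adapted from compact transformation groups: the Leray spectral sequence of the orbit map \cite{Bo}, and the assignments of Ginzburg-Guillemin-Karshon \cite{GGK}, of which our sheaf $\mc I$ is a noncompact version. For actions which are not tame we obtain a cochain-level criterion (Proposition~\ref{criterion}), but no computation in terms of stabilizers.

Section~\ref{sec:gerbes} recalls the two classes and Section~\ref{sec:tame} introduces tame actions. The main theorem is stated and proved in Section~\ref{sec:link}. Section~\ref{sec:simple} deals with simple groups.

\paragraph{Preliminaries}

Manifolds are finite dimensional, Hausdorff and second countable, and $S^1=\RR/\ZZ$. Unless otherwise stated, $G$ is an arbitrary Lie group, acting on the right. Contraction with the vector field generated by $\xi\in\mf g$ is written $\iota_\xi$. The Cartan complex is
\[ \Omega_G^k(M)=\bigoplus_{2i+j=k}\big(S^i\mf g^*\otimes\Omega^j(M)\big)^G,\qquad (d_G\alpha)(\xi)=d\alpha(\xi)-\iota_\xi\alpha(\xi). \]
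The symbol $H_G(M)$ always denotes the cohomology of this complex, which may differ from Borel cohomology. We put $I^j(G)=(S^j\mf g^*)^G$, in degree $2j$.

Arrows of a Lie groupoid $\Gamma$ are composed from left to right. Let $\Gamma_\bullet$ be the nerve and $\partial$ the alternating sum of pullbacks by face maps, so that $\partial=t^*-s^*$ on $\Gamma_0$. The complex $\Omega_\DR(\Gamma_\bullet)=\bigoplus_p\Omega(\Gamma_p)$ has differential $D=\partial+(-1)^pd$ and cohomology $H_\DR(\Gamma)$. If $G$ acts on $\Gamma$ by automorphisms, we also have $\Omega_G(\Gamma_\bullet)=\bigoplus_p\Omega_G(\Gamma_p)$, with $D_G=\partial+(-1)^pd_G$. The prefix $F$ denotes the subcomplex of cochains with no component in any $\Omega^0(\Gamma_p)$, respectively $\Omega^0_G(\Gamma_p)$. Likewise $F\Omega_G(M)=\Omega_G^{\geq1}(M)$.

We use the following standard facts.
\begin{itemize}
\item For each $j$, the cohomology of $(\Omega^j(\Gamma_\bullet),\partial)$ is Morita invariant \cite{Be}. Hence so are the cohomologies of $\Omega_\DR$ and $F\Omega_\DR$.
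\item For a surjective submersion $X\to M$, the sequence $0\to\Omega^j(M)\to\Omega^j(X)\to\Omega^j(X\times_MX)\to\cdots$ is exact \cite{Mu}.
\item Both $H_G(M)$ and $H_\DR(M\rtimes G)$ are invariant under smooth equivariant homotopy, by integration over $[0,1]$.
\item A Lie group with finitely many components deformation retracts onto a maximal compact subgroup.
\end{itemize}

\section{Equivariant bundle gerbes and their classes}\label{sec:gerbes}

\subsection{Meinrenken classes}

An \textbf{equivariant bundle gerbe} $\mc G$ over $M$ consists of an equivariant surjective submersion $\pi:X\to M$ and a $G$-equivariant central $S^1$-extension $\gmt$ of the groupoid $\Gamma=X\times_MX\toto X$. Obvious pullbacks are omitted from the notation.

An \textbf{equivariant connection and curving} is a pair consisting of an invariant connection form $\theta$ on the circle bundle $\gmt\to\Gamma$ and an element $B_G\in\Omega^2_G(X)$, with $\partial\theta=0$ and $d_G\theta=\partial B_G$. Then $d_GB_G$ descends to a closed form $\eta\in\Omega_G^3(M)$, the \textbf{equivariant 3-curvature}. In $\Omega_G(\gmt_\bullet)$ these three equations read
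\begin{equation}\label{curv} D_G(\theta+B_G)=\eta. \end{equation}

A \textbf{refinement} of $\mc G$ is its pullback along an equivariant surjective submersion $Z\to X$. Two gerbes over $M$ are \textbf{equivalent} if they have isomorphic refinements. This is the Morita equivalence of \cite{St} over $M$, since a bitorsor provides a common refinement. We write $\mc G'=(\gmt'\to\Gamma'\toto X')$ for the refinement along
\[ X'=X\times G\to X,\quad (x,g)\mapsto xg,\qquad\text{where } (x,g)h=(x,gh). \]

\begin{defn}
A \textbf{Meinrenken class} of $\mc G$ is the class $[\eta]\in H^3_G(M)$ of an equivariant 3-curvature of a gerbe equivalent to $\mc G$.
\end{defn}

For compact $G$ there is exactly one such class \cite{Me,St}.

\subsection{Behrend-Xu-Dixmier-Douady classes}

The groupoid $\Gamma\rtimes G\toto X$ has arrows $(\gamma,g)$ from $s(\gamma)$ to $t(\gamma)g$, with product
\[ (\gamma_1,g_1)(\gamma_2,g_2)=\big(\gamma_1\cdot(\gamma_2g_1^{-1}),\,g_1g_2\big). \]
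The map $\pi$ induces a Morita morphism $\widehat\pi:\Gamma\rtimes G\to M\rtimes G$, and $\gmt\rtimes G$ is a central $S^1$-extension of $\Gamma\rtimes G$ \cite{St}.

Let $\Theta$ be any connection form on the circle bundle $\gmt\rtimes G\to\Gamma\rtimes G$ and let $B\in\Omega^2(X)$. Then $D(\Theta+B)$ descends to a 3-cocycle in $F\Omega_\DR((\Gamma\rtimes G)_\bullet)$, called a \textbf{pseudo-curvature} of $\mc G$. Its class in $H^3_\DR(\Gamma\rtimes G)$ is the \textbf{BXDD class}, the real image of the integral Dixmier-Douady class \cite{BX}.

The cochains $\Theta+B$ form an affine space over $F\Omega^2_\DR$, so the pseudo-curvatures fill exactly one cohomology class of $F\Omega_\DR$. We write this class as $\widehat\pi^*\kappa(\mc G)$, where
\[ \kappa(\mc G)\in H^3\big(F\Omega_\DR((M\rtimes G)_\bullet)\big). \]
Pseudo-curvatures pull back to refinements, so $\kappa(\mc G)$ depends only on the equivalence class of $\mc G$.

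\section{Tame actions}\label{sec:tame}

\begin{defn}
An action of $G$ on $M$ is \textbf{tame} if it comes with a continuous invariant surjection $\varpi:M\to Q$ onto a second countable, locally compact Hausdorff space, and with a point $x_z$ in each fibre $\varpi^{-1}(z)$, subject to the following conditions. Here $H_z$ is the stabilizer of $x_z$ and $M_U=\varpi^{-1}(U)$.
\begin{itemize}
\item[(T1)] $H_z$ has finitely many components, and $\mf h_z$ has an $H_z$-invariant complement in $\mf g$.
\item[(T2)] Each $z$ has a basis of open neighbourhoods $U$ for which the orbit map $H_z\backslash G\to M_U$ is a smooth equivariant homotopy equivalence.
\item[(T3)] For each open $U\ni z$ there is a continuous function $\rho\geq0$ with compact support in $U$, such that $\rho(z)>0$ and $\rho\circ\varpi$ is smooth.
\end{itemize}
\end{defn}

Only the orbit of $x_z$ matters. By a \textbf{real reductive group} we mean an open subgroup of the real points of a reductive algebraic group over $\RR$. Complex reductive groups are included, by restriction of scalars.

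\begin{prop}\label{tame}
The following actions are tame, $Q$ being the space of closed orbits:
\begin{enumerate}
\item the action of a real reductive group on a closed invariant submanifold of an algebraic representation;
\item any proper action of a Lie group.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $V$ be the representation, with a scalar product compatible with a Cartan decomposition $G=K\exp\mf p$. Let $V_{\min}$ be the closed cone of vectors of minimal length in their orbits. We use three known results.
\begin{itemize}
\item The closure of each orbit contains a unique closed orbit, and $V_{\min}/K$ maps homeomorphically onto the space $V/\!\!/G$ of closed orbits with its quotient topology \cite{RS}. In particular, closed invariant sets have closed images in $V/\!\!/G$.
\item A real vector with closed real orbit has closed complex orbit \cite{Bi}. A suitable sum of even powers of homogeneous invariants is therefore a homogeneous invariant polynomial $P\geq0$, with $P(0)=0$, which is positive on $V_{\min}\smallsetminus0$. It is thus proper on $V_{\min}$.
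\item If $x\in M$ has closed orbit, its stabilizer $H$ is real reductive. There are an $H$-submodule $W\subset T_xM$, an invariant open neighbourhood $S$ of $0$ in $W$, and an equivariant diffeomorphism of $S\times_HG$ onto an open set $N\subset M$ sending $[0,e]$ to $x$. See \cite{Lu} and \cite[Theorem~3.1]{HSS}.
\end{itemize}
Take $Q=(M\cap V_{\min})/K$ and $z=\varpi(x)$. Condition (T1) holds because $H$ is real reductive. After removing $\varpi^{-1}\varpi(M\smallsetminus N)$ from $N$ and shrinking $S$ accordingly, we may assume that $N$ is a union of fibres.

Let $P$ be the polynomial above for the $H$-module $W$. The first two results, applied to $W$, show that $S$ contains $\{P<\varepsilon_0\}$ for some $\varepsilon_0>0$. Now $P$ defines a smooth invariant function on $N$. It is constant on orbit closures, so it descends to a continuous function $f$ on $\varpi(N)$. For $0\leq\varepsilon<\varepsilon_0$, the set $\{f\leq\varepsilon\}$ is the image of the compact set $W_{\min}\cap\{P\leq\varepsilon\}$. So it is compact, and it equals $\{z\}$ when $\varepsilon=0$. The sets $\{f<\varepsilon\}$ therefore form a neighbourhood basis of $z$. Their preimages $\{P<\varepsilon\}\times_HG$ retract radially onto the orbit, which proves (T2). Cut-off functions of $f$ give (T3).

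(b) Take $Q=M/G$ and argue in the same way with Palais's slice theorem \cite{Pa} and an invariant squared norm $P$.
\end{proof}

\section{Comparing the two classes}\label{sec:link}

\subsection{The BCWZ morphism}

In this subsection and the next, the action is arbitrary.

\begin{lem}\label{orbit}
Let $H\subset G$ be a closed subgroup such that $\mf g=\mf h\oplus\mf m$ as $H$-modules. Restriction to the base point gives an isomorphism $H_G(H\backslash G)\cong I(H)$.
\end{lem}

\begin{proof}
We have $\Omega_G(H\backslash G)=(S\mf h^*\otimes S\mf m^*\otimes\Lambda\mf m^*)^H$. Filter by the sum of the polynomial degree and the form degree; this filtration is finite in each total degree. The operator $d$ raises the sum by one. Contraction preserves it, and is the Koszul differential of $S\mf m^*\otimes\Lambda\mf m^*$, which contracts $\mathrm{GL}(\mf m)$-equivariantly onto $\RR$. So restriction is a quasi-isomorphism on the associated graded complexes.
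\end{proof}

We use the classical comparison of the two models through a third complex; compare \cite{Bott,Me2}. Let $Y=M\times G$, with action $(m,g)h=(m,gh)$. The map $t(m,g)=mg$ is equivariant and $s(m,g)=m$ is invariant. Let $Y_p$ be the $(p+1)$-fold fibre product of $t:Y\to M$. The simplicial map
\[ q:Y_p\to(M\rtimes G)_p,\qquad \big((m_i,g_i)\big)_{i=0}^p\mapsto(m_0;\,g_0g_1^{-1},\dots,g_{p-1}g_p^{-1}) \]
is a trivial principal $G$-bundle at each level, and $q=s$ on $Y_0$. We get injective chain maps
\[ \Omega_G(M)\xrightarrow{\;t^*\;}\Omega_G(Y_\bullet)\xleftarrow{\;q^*\;}\Omega_\DR((M\rtimes G)_\bullet), \]
which respect $F$ and are natural in the pair $(G,M)$.

\begin{lem}\label{zigzag}
The map $q^*$ is a quasi-isomorphism, and so is its restriction to the subcomplexes $F$. If $G$ is compact, $t^*$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We have $\Omega_G(Y_p)\cong\Omega((M\rtimes G)_p)\otimes\Omega_G(G)$, and $H_G(G)=\RR$ for the translation action by Lemma~\ref{orbit}. So $q^*$ is a quasi-isomorphism for each $p$, hence on total complexes. It is bijective on the quotients by $F$, which gives the second claim. For compact $G$, tensoring Murray's exact sequence with $S\mf g^*$ and averaging shows that $(\Omega^k_G(Y_\bullet),\partial)$ resolves $\Omega_G^k(M)$ for each Cartan degree $k$.
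\end{proof}

Thus $\Psi=(q^*)^{-1}t^*:H_G(M)\to H_\DR(M\rtimes G)$ is defined in all degrees.

Let $\eta=\alpha+\varrho\in\Omega^3(M)^G\oplus(\mf g^*\otimes\Omega^1(M))^G$ be closed, that is,
\[ d\alpha=0,\qquad d\varrho(\xi)=\iota_\xi\alpha,\qquad\iota_\xi\varrho(\xi)=0. \]
By the last equation there is a unique 2-form $\beta$ on $Y$ which vanishes on each slice $M\times\{g\}$ and satisfies $\iota_\xi\beta=-t^*\varrho(\xi)$. By uniqueness, $\beta$ is invariant. The \textbf{BCWZ map} \cite{BCWZ,St} is
\[ \psi(\eta)=\alpha+\beta\in F\Omega^3_\DR((M\rtimes G)_\bullet), \]
where $\beta$ is regarded as a form on the arrows of $M\rtimes G$. We put $\mu=\widehat\pi^*\psi$.

\begin{lem}\label{trans}
Regarding $\beta$ as an element of $\Omega^2_G(Y_0)$, we have $D_G\beta=t^*\eta-q^*\psi(\eta)$. Hence $\psi(\eta)$ is a cocycle representing $\Psi[\eta]$.
\end{lem}

\begin{proof}
The form $d\beta-t^*\alpha$ is invariant, and its contraction with $\xi$ is $t^*(d\varrho(\xi)-\iota_\xi\alpha)=0$. So it is the pullback by $s$ of its restriction $-\alpha$ to $M\times\{e\}$. Therefore $d_G\beta=t^*\eta-s^*\alpha$.

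Similarly, $\partial\beta\in\Omega^2(Y_1)$ is invariant and $\iota_\xi\partial\beta=-\partial t^*\varrho(\xi)=0$. Its pullback by the section $(m,g)\mapsto((m,g),(mg,e))$ of $q$ is $-\beta$. Therefore $\partial\beta=-q^*\beta$. Add the two identities.
\end{proof}

\subsection{Curvatures and pseudo-curvatures}

The implication (a)$\Rightarrow$(c) below is a cochain-level form of Sti\'enon's computation. We need its converse as well.

\begin{prop}\label{criterion}
Let $\mc G$ be an equivariant bundle gerbe over any $G$-manifold $M$, and let $\eta\in\Omega_G^3(M)$ be closed. The following are equivalent:
\begin{enumerate}
\item $\eta$ is an equivariant 3-curvature of a gerbe equivalent to $\mc G$;
\item $\eta$ is an equivariant 3-curvature of $\mc G'$;
\item $\mu(\eta)$ is a pseudo-curvature of $\mc G$, that is, $\psi(\eta)$ represents $\kappa(\mc G)$.
\end{enumerate}
\end{prop}

\begin{proof}
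An arrow of $\gmt'$ from $(x_0,g_0)$ to $(x_1,g_1)$ is an arrow $\gamma$ of $\gmt$ from $x_0g_0$ to $x_1g_1$. Sending it to $(\gamma g_0^{-1},g_0g_1^{-1})$ defines an $S^1$-equivariant groupoid morphism $\tilde q:\gmt'\to\gmt\rtimes G$. It is a principal $G$-bundle at each level of the nerve, and it covers $q$ through the map $\pi\times\mathrm{id}:X'\to Y$. Thus $\tilde q^*$ identifies forms on the nerve of $\gmt\rtimes G$ with $G$-basic forms on $\gmt'_\bullet$, and Lemma~\ref{trans} gives
\begin{equation}\label{key} D_G\beta=\eta-\tilde q^*\mu(\eta)\qquad\text{in }\Omega_G(\gmt'_\bullet). \end{equation}

(c)$\Rightarrow$(b). If $D(\Theta+B)=\mu(\eta)$, then $\theta=\tilde q^*\Theta$ and $B_G=\tilde q^*B+\beta$ satisfy \eqref{curv}, by \eqref{key}.

(b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(c). Since $\kappa$ is invariant under equivalence, we may assume that $\eta$ comes from a pair $(\theta,B_G)$ on $\mc G$. Pull this pair back to $\mc G'$. Let $f\in(\mf g^*\otimes\Omega^0(X'))^G$ be the polynomial part of $B_G$, and let $\vartheta$ be the left Maurer-Cartan form of the factor $G$ of $X'$. The 1-form $\lambda=\langle f,\vartheta\rangle$ is invariant and $d_G\lambda=d\lambda-f$. Put
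\[ \Theta=\theta+\partial\lambda,\qquad B=B_G+d_G\lambda-\beta. \]
Then $\Theta$ is an invariant connection form, $B$ is an ordinary invariant 2-form, and $D_G(\Theta+B)=\tilde q^*\mu(\eta)$ by \eqref{curv} and \eqref{key}. The right side has polynomial degree zero, so $\iota_\xi\Theta=0$ and $\iota_\xi B=0$. Hence $\Theta+B$ descends along $\tilde q$, and its pseudo-curvature is $\mu(\eta)$.
\end{proof}

\begin{cor}\label{fibre}
The Meinrenken classes of $\mc G$ are exactly the preimages of $q^*\kappa(\mc G)$ under
\[ t^*:H^3_G(M)\to H^3\big(F\Omega_G(Y_\bullet)\big). \]
All of them are realized on $\mc G'$, and $\mu$ maps each of them to the BXDD class.
\end{cor}

\begin{proof}
Combine Proposition~\ref{criterion} with Lemmas~\ref{zigzag} and~\ref{trans}, noting that $\beta\in F\Omega_G(Y_\bullet)$.
\end{proof}

\begin{rmk}
Suppose only that the BXDD class of $\mc G$ is $\mu[\eta]$. A pseudo-curvature is then $\mu(\eta)+D(w+u)$, with $w\in F\Omega^2_\DR$ and $u$ a real function on $(\Gamma\rtimes G)_2$ satisfying $\partial u=0$. Twisting the product of $\gmt\rtimes G$ by $u$ subtracts $Du=du$ from the pseudo-curvatures. It leaves the integral class unchanged, because $u$ is real valued. The argument for (c)$\Rightarrow$(b) applies to the twisted extension. So, whenever $\mu$ is onto, every equivariant bundle gerbe has the same Dixmier-Douady class as one carrying an equivariant connection and curving.
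\end{rmk}

\subsection{Main theorem}

From now on the action is tame, and $L_z$ is a maximal compact subgroup of $H_z$. Define complexes of sheaves on $Q$ by
\[ \mc C(U)=\Omega_G(M_U),\qquad \mc D(U)=\Omega_G(Y_\bullet|_{M_U}). \]
We regard $\mc C$ as a subcomplex of $\mc D$ through $t^*$. Cohomology sheaves are denoted by $\mc H^k$.

\begin{lem}\label{stalks}
The stalk at $z$ of $\mc H^\bullet(\mc C)\to\mc H^\bullet(\mc D)$ is the restriction map $I(H_z)\to I(L_z)$. Both stalks are computed by restricting from $(G,M)$ to $(H_z,\{x_z\})$.
\end{lem}

\begin{proof}
Let $U$ be as in (T2). Homotopy invariance and Lemma~\ref{orbit} show that restriction gives $H_G(M_U)\cong I(H_z)$. Homotopy invariance, Morita invariance and the homotopy equivalence $L_z\subset H_z$ show that restriction gives
\[ H_\DR(M_U\rtimes G)\cong H_\DR(H_z\toto *)\cong H_\DR(L_z\toto *). \]
The last space is identified with $I(L_z)$ by $\Psi$, according to Lemma~\ref{zigzag}. The claim follows from the naturality of $\Psi$.
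\end{proof}

Put $\mc I=\mc H^2(\mc C)$ and $\mc J=\mc H^2(\mc D)$, and define $\mc A$ and $\mc B$ by the exact sequence
\[ 0\to\mc A\to\mc I\to\mc J\to\mc B\to0. \]
Thus $\mc I_z=(\mf h_z^*)^{H_z}$ and $\mc J_z=(\mf l_z^*)^{L_z}$. Moreover
\[ \mc A_z=\Hom(H_z,\RR), \]
the space of continuous homomorphisms. Indeed, an element of $\mc I_z$ vanishing on $\mf l_z$ is a closed bi-invariant 1-form without periods. It integrates to an $H_z$-invariant homomorphism on the identity component $H_z^0$, which extends uniquely to $H_z=L_zH_z^0$. Conversely, every homomorphism to $\RR$ vanishes on $L_z$.

\begin{thm}\label{main}
Let a Lie group $G$ act tamely on $M$. There is a natural linear map $e:H^1(Q,\mc A)\to H^3_G(M)$ such that the following holds for every equivariant bundle gerbe $\mc G$ over $M$.
\begin{enumerate}
\item The map $\mu$ sends every Meinrenken class of $\mc G$ to the BXDD class.
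\item The Meinrenken classes of $\mc G$, if there are any, form exactly one coset of the image of $e$.
\item Suppose that $\mc G$ has a Meinrenken class over $M_U$ for each $U$ in an open cover of $Q$. Then $\mc G$ determines a class in $H^2(Q,\mc A)$, which vanishes if and only if $\mc G$ has a Meinrenken class over $M$.
\item There is a commutative diagram with exact rows
\[ \setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
H^0(Q,\mc I)&\to&H^3(Q,\RR)&\to&H^3_G(M)&\to&H^1(Q,\mc I)&\to&H^4(Q,\RR)\\
\downarrow&&\|&&\ \downarrow{\scriptstyle\mu}&&\downarrow&&\|\\
H^0(Q,\mc J)&\to&H^3(Q,\RR)&\to&H^3_\DR(\Gamma\rtimes G)&\to&H^1(Q,\mc J)&\to&H^4(Q,\RR).
\end{array} \]
The image of $e$ lies in $\ker\mu$, and equals it if $H^0(Q,\mc B)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{stab}
Let $G$ act tamely on $M$.
\begin{enumerate}
\item If $\Hom(H_z,\RR)=0$ for all $z$, every equivariant bundle gerbe has at most one Meinrenken class.
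\item If $(\mf h_z^*)^{H_z}\to(\mf l_z^*)^{L_z}$ is bijective for all $z$, then $\mu$ is an isomorphism taking Meinrenken's class to the BXDD class.
\end{enumerate}
In each case, the hypothesis is necessary and sufficient for the conclusion to hold over all the manifolds $M_U\times S^1$, where $U\subset Q$ is open and $G$ acts trivially on $S^1$.
\end{cor}

The hypothesis of (b) holds for compact stabilizers, so Sti\'enon's theorem is recovered. It also holds when $\mf h_z$ and $\mf l_z$ are both semisimple. An example with non-closed orbits and noncompact stabilizers is the action of $\mathrm{SO}_0(n,1)$, $n\geq4$, on the de~Sitter quadric in $\RR^{n+1,1}$. There the closed orbits have stabilizers $\mathrm{SO}_0(n,1)$, $\mathrm{SO}_0(n-1,1)$ and $\mathrm{SO}(n)$.

\subsection{Proof of the main theorem}

Consider the quotient complexes
\[ \mc E=F\mc D/F\mc C,\qquad\mc R=\mc D/\mc C,\qquad\mc S=\mc D/(F\mc D+\mc C), \]
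which form an exact sequence
\begin{equation}\label{ERS} 0\to\mc E\to\mc R\to\mc S\to0. \end{equation}
Here $\mc D/F\mc D$ is the complex of smooth cochains of $G$ with values in $C^\infty(M_U)$, and $\mc S$ is its quotient by the invariant functions. So $\mc H^0(\mc S)=0$.

Let $\mc O$ be the sheaf of continuous functions on $Q$ whose pullback to $M$ is smooth. By (T3) it has partitions of unity. The terms of all these complexes are $\mc O$-modules, so their global sections compute their hypercohomology. The differential of $\mc S$ is $\mc O$-linear. Hence the sheaves $\mc H^k(\mc S)$ are acyclic, and
\begin{equation}\label{fine} H^k(\mc S(Q))=H^0(Q,\mc H^k(\mc S)). \end{equation}
By Lemma~\ref{stalks}, $\mc C$ and $\mc D$ have $\mc H^0=\RR$ and no cohomology sheaves in odd degrees. Consequently
\[ \mc H^0(\mc R)=0,\qquad\mc H^1(\mc R)=\mc A,\qquad\mc H^2(\mc R)=\mc B. \]

The next lemma is all we need to know about the differentiable cohomology $\mc H^k(\mc S)$.

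\begin{lem}\label{inj}
The maps $\mc A\to\mc H^1(\mc S)$ and $\mc B\to\mc H^2(\mc S)$ induced by \eqref{ERS} are injective.
\end{lem}

\begin{proof}
Restriction to $(H_z,\{x_z\})$ is compatible with \eqref{ERS}. It is an isomorphism on the stalks of $\mc H^k(\mc R)$, by Lemma~\ref{stalks} and the five lemma. It therefore suffices to treat a group $H$ acting on a point, and to show there that $H^1(\mc E)=H^2(\mc E)=0$.

For the groupoid $H\toto*$ we have $F\Omega^1_\DR=0$ and $F\Omega^2_\DR=\Omega^1(H)$. The 2-cocycles are the closed multiplicative 1-forms. These are precisely the bi-invariant forms $\lambda_\chi=\langle\chi,\vartheta\rangle$ with $\chi\in I^1(H)$. Regarding $\lambda_\chi$ as a form on $Y_0=H$, we find $D_H\lambda_\chi=-t^*\chi-q^*\lambda_\chi$. By Lemma~\ref{zigzag}, $H^1(F\mc D)=0$ and $H^2(F\mc C)=I^1(H)\to H^2(F\mc D)$ is bijective. Since $H^3(F\mc C)=0$, the long exact sequence gives the claim.
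\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypercohomology spectral sequence of $\mc R$ gives an exact sequence
\begin{equation}\label{R2} 0\to H^1(Q,\mc A)\to H^2(\mc R(Q))\to H^0(Q,\mc B). \end{equation}
Let $\delta:H^2(\mc R(Q))\to H^3(\mc C(Q))=H^3_G(M)$ be the connecting map. We define $e$ as the restriction of $\delta$ to $H^1(Q,\mc A)$.

(a) This is part of Corollary~\ref{fibre}.

(b) By Corollary~\ref{fibre}, the Meinrenken classes, if there are any, form a coset of the kernel of $H^3(F\mc C(Q))\to H^3(F\mc D(Q))$. This kernel is the image of the composite
\[ H^2(\mc E(Q))\to H^2(\mc R(Q))\xrightarrow{\;\delta\;}H^3_G(M). \]
By \eqref{ERS}, the image of the first arrow is the kernel of $H^2(\mc R(Q))\to H^2(\mc S(Q))$. By \eqref{fine}, the latter map factors as
\[ H^2(\mc R(Q))\to H^0(Q,\mc B)\to H^0(Q,\mc H^2(\mc S)), \]
and the second arrow here is injective by Lemma~\ref{inj}. So its kernel is $H^1(Q,\mc A)$, by \eqref{R2}.

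(c) Let $o$ be the image of $q^*\kappa(\mc G)$ in $H^3(\mc E(Q))$. By Corollary~\ref{fibre}, $\mc G$ has a Meinrenken class if and only if $o=0$. By hypothesis, $o$ maps to zero in $H^0(Q,\mc H^3(\mc E))$. Lemma~\ref{inj} and \eqref{ERS} give $\mc H^0(\mc E)=\mc H^1(\mc E)=0$ and an exact sequence
\[ 0\to\mc A\to\mc H^1(\mc S)\to\mc H^2(\mc E)\to0. \]
So $o$ lies in the subspace $H^1(Q,\mc H^2(\mc E))$ of $H^3(\mc E(Q))$. This subspace is isomorphic to $H^2(Q,\mc A)$, because $\mc H^1(\mc S)$ is acyclic.

(d) Below row 4, the hypercohomology spectral sequences of $\mc C$ and $\mc D$ are concentrated in rows 0 and 2. This yields the two exact rows, whose outer arrows are the differentials $d_3$. The inclusion $\mc C\subset\mc D$ yields the vertical maps. The middle one is identified with $\mu$ by Lemma~\ref{trans} and the isomorphisms $q^*$ and $\widehat\pi^*$. Finally, $\ker\mu$ is the image of $\delta$, so the last assertion follows from \eqref{R2}.
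\end{proof}

\begin{proof}[Proof of Corollary~\ref{stab}]
Sufficiency follows from Theorem~\ref{main} and the five lemma. It applies to $M_U\times S^1$, which is tame over $U\times S^1$ with the same stabilizers.

For necessity, take $U\ni z$ as in (T2) and let $d\tau$ be the angular form of $S^1$. Averaging over the circle shows that, in both models, $H^3(M_U\times S^1)=H^3(M_U)\oplus H^2(M_U)\,d\tau$. By the proof of Lemma~\ref{stalks}, the map $\mu$ for $M_U\times S^1$ is thus $I^1(H_z)\to I^1(L_z)$. This settles (b).

Now let $\omega\in\Omega^2_G(M_U)$ represent a nonzero element of $\mc A_z$. Then $t^*\omega=D_Gv$ for some $v$, so $t^*(\omega\wedge d\tau)=D_G(v\wedge d\tau)$, and $v\wedge d\tau$ lies in the subcomplex $F$. By Corollary~\ref{fibre}, both $0$ and $[\omega\wedge d\tau]\neq0$ are Meinrenken classes of the trivial gerbe. This settles (a).
\end{proof}

\section{Gerbes over simple groups}\label{sec:simple}

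\subsection{The result}

Let $G$ be a connected linear Lie group with simple Lie algebra, and let $K$ be a maximal compact subgroup. In this section $G$ acts on $M=G$ by $x\cdot g=g^{-1}xg$. If $G$ is noncompact, some stabilizers of closed orbits have real characters. Corollary~\ref{stab} then does not apply, and we need Theorem~\ref{main} itself.

Each invariant symmetric bilinear form $b\in I^2(G)$ defines the closed equivariant Cartan 3-form \cite{Me}
\[ \eta_b(\xi)=\tfrac1{12}\,b(\vartheta,[\vartheta,\vartheta])-\tfrac12\,b(\xi,\vartheta+\bar\vartheta), \]
where $\vartheta$ and $\bar\vartheta$ are the left and right Maurer-Cartan forms.

\begin{thm}\label{simple}
\begin{enumerate}
\item If $G\not\cong\SL_2(\RR)$, then $b\mapsto[\eta_b]$ is an isomorphism $I^2(G)\to H^3_G(G)$, and $\mu$ is identified with the restriction $I^2(G)\to I^2(K)$. For $\SL_2(\RR)$, the source of $\mu$ has dimension 2 and its target has dimension 1.
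\item If $G$ is not complex, every equivariant bundle gerbe over $G$ has at most one Meinrenken class. If $G$ is complex, the Meinrenken classes of a gerbe, if there are any, form an affine line with direction $[\eta_b]$, where $b$ is the imaginary part of the complex Killing form.
\item The map $\mu$ is an isomorphism if and only if $G$ is compact, or $G\cong\mathrm{PSL}_2(\RR)$, or $\mf g$ is one of
\begin{gather*}
\mf{sl}_n(\RR)\ (n=3,\ n\geq5),\qquad\mf{sl}_n(\mathbb H)\ (n\geq2),\qquad\mf{so}(n,1)\ (n\geq5),\\
\mf e_{6(6)},\quad\mf e_{6(-26)},\quad\mf e_{7(7)},\quad\mf e_{8(8)},\quad\mf f_{4(-20)}.
\end{gather*}
\end{enumerate}
\end{thm}

\subsection{Proof}

We use standard structure theory \cite{Kn}. Realize $G$ in $\SL_n(\RR)$ so that it is stable under transposition, with Cartan decomposition $\mf g=\mf k\oplus\mf p$. Then $G$ is real reductive and closed in the space of matrices, so the action is tame by Proposition~\ref{tame}.

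Let $T$ be a maximal torus of $K$, with Weyl group $W=N_K(T)/T$. The centralizer $\mf c$ of $\mf t$ in $\mf g$ is a Cartan subalgebra, and none of its roots vanishes on $\mf t$. The centre $\mf z$ of $\mf k$ has dimension at most 1. Let $m=\dim I^2(G)$. This is the number of simple ideals of $\mf g_\CC$, namely 2 if $G$ is complex and 1 otherwise.

\begin{lem}\label{elliptic}
The space $Q_0=T/W$ of conjugacy classes of $K$ is a closed subspace of $Q$. For $\mc F=\RR$, $\mc I$ or $\mc A$, restriction gives $H^\bullet(Q,\mc F)\cong H^\bullet(Q_0,\mc F)$.
\end{lem}

\begin{proof}
A matrix $x\in G$ is minimal if and only if it is a critical point of the norm on its orbit \cite{RS}. This means that $\tr\big(Z(xx^\top-x^\top x)\big)=0$ for all $Z\in\mf p$. Write $x=ke^A$ with $k\in K$ and $A\in\mf p$, and put $A'=\Ad_kA$. Then $xx^\top-x^\top x=e^{2A'}-e^{2A}$. Taking $Z=A'-A$ and using the strict convexity of $A\mapsto\tr e^{2A}$, we see that $x$ is minimal exactly when $A'=A$. Hence
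\[ Q=\{(k,A)\in K\times\mf p:\Ad_kA=A\}/K, \]
and $Q_0$ is the locus $A=0$. By uniqueness of the Jordan decomposition, the stabilizer of $ke^{rA}$ is $G_k\cap G_A$ for all $r>0$.

A local section of $\mc I$ is represented by a closed equivariant 2-form $\omega+f$. Its value at a point $x$ of a closed orbit is $f(x)|_{\mf g_x}$. Since $df(\xi)=\iota_\xi\omega$,
\begin{equation}\label{const} f(\xi)\text{ is constant along every smooth path fixed by }\exp(\RR\xi). \end{equation}
It follows that $\mc I$ and $\mc A$ are constant along each open ray $\{[k,rA]:r>0\}$.

Let $Q_R$ be the compact set $\{|A|\leq R\}$ and let $\Sigma=\{|A|=1\}$. Then $Q_R\smallsetminus Q_0\cong\Sigma\times(0,R]$. A constant sheaf on $(0,R]$ has no compactly supported cohomology. By the Leray spectral sequence of the projection to $\Sigma$, we get $H_c^\bullet(Q_R\smallsetminus Q_0,\mc F)=0$. So $H^\bullet(Q_R,\mc F)\cong H^\bullet(Q_0,\mc F)$ for all $R$. Milnor's exact sequence for the exhaustion $(Q_R)$ finishes the proof.
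\end{proof}

We have $H^\bullet(Q_0,\RR)=(\Lambda\mf t^*)^W=\Lambda\mf z^*$, which vanishes in degrees 3 and 4. Theorem~\ref{main}(d) therefore gives
\begin{equation}\label{H1} H^3_G(G)\cong H^1(Q_0,\mc I). \end{equation}

\begin{lem}\label{bound}
If $G\not\cong\SL_2(\RR)$, then $\dim H^1(Q_0,\mc I)\leq m$. For $\SL_2(\RR)$ the dimension is 2.
\end{lem}

\begin{proof}
\emph{Description of the sheaf.} The group $\widehat W=\ker(\exp|_{\mf t})\rtimes W$ acts properly on $\mf t$ with quotient $Q_0$. For a root $\alpha$ of $(\mf g_\CC,\mf c_\CC)$ and $j\in\ZZ$, consider the affine hyperplane
\[ \Pi_{\alpha,j}=\{x\in\mf t:\alpha(x)=2\pi\sqrt{-1}\,j\}. \]
Let $\mc Z$ be the subsheaf of the constant sheaf $\mf c$ on $\mf t$ whose stalk at $x$ is the centre of $\mf g_{\exp x}$. This stalk is the common kernel of the roots $\alpha$ such that $x$ lies on some $\Pi_{\alpha,j}$.

For $k=\exp x$, the Killing form identifies $(\mf g_k^*)^{G_k}$ with the $G_k$-invariant part of $\mc Z_x$. Every component of $G_k=K_k\exp\mf p_k$ meets $N_K(T)$, so this is the part of $\mc Z_x$ fixed by the stabilizer of $x$ in $\widehat W$. By \eqref{const}, applied to $\xi\in\mf c$ and paths in $T$, sections of $\mc I$ become locally constant $\mf c$-valued functions. Thus $\mc I|_{Q_0}$ is the sheaf of $\widehat W$-invariant sections of $\mc Z$.

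\emph{The case $\dim\mf t\geq2$.} An $\mc I$-torsor on $Q_0$ induces a $\widehat W$-equivariant $\mc Z$-torsor on $\mf t$. We have $H^0(\mf t,\mc Z)=0$, because $\mc Z_0=0$. So a global section of the induced torsor is unique, hence invariant, hence descends. This gives an injection
\[ H^1(Q_0,\mc I)\hookrightarrow H^1(\mf t,\mc Z)=H^0(\mf t,\mf c/\mc Z)/\mf c. \]
After complexification, the right side is the space of sections $\sigma$ of $\mf c_\CC/\mc Z_\CC$ with $\sigma(0)=0$. Such a section is determined by the constant values $\varphi(\alpha,j)$ of $\alpha(\sigma)$ on the hyperplanes $\Pi_{\alpha,j}$. They satisfy $\varphi(\alpha,0)=0$ and $\varphi(-\alpha,-j)=-\varphi(\alpha,j)$. It suffices to show that $\varphi(\alpha,j)=jc_\alpha$, with $c_\alpha$ constant on each of the $m$ irreducible components of the root system.

Call two roots $\alpha,\alpha'$ \emph{adjacent} if they are not orthogonal and their restrictions to $\mf t$ are linearly independent. Changing the sign of $\alpha'$ if necessary, we may then assume that $\alpha+\alpha'$ is a root. The hyperplanes $\Pi_{\alpha,j}$ and $\Pi_{\alpha',j'}$ meet for all $j,j'$, so
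\[ \varphi(\alpha+\alpha',j+j')=\varphi(\alpha,j)+\varphi(\alpha',j'). \]
Setting $j=0$ or $j'=0$ shows that the three functions on $\ZZ$ coincide, and then that they are additive. So $c_\alpha$ and $c_{\alpha'}=c_{-\alpha'}$ exist and are equal.

Let $\Phi$ be an irreducible component and $\alpha\in\Phi$. The restrictions of $\Phi$ span $\mf t_\CC^*$: if there are two components, complex conjugation exchanges them and only changes the signs of the restrictions. So the set $\Phi'\subset\Phi$ of roots whose restriction is not proportional to that of $\alpha$ is nonempty. Its span is stable under reflections in $\Phi'$, and reflections in $\Phi\smallsetminus\Phi'$ preserve $\Phi'$. By irreducibility, $\Phi'$ has the same span as $\Phi$. Hence $\Phi'$ contains a root $\gamma$ not orthogonal to $\alpha$. Both $\gamma$ and its reflection $s_\alpha\gamma$ are adjacent to $\alpha$; in particular $c_\alpha$ exists.

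Let $\alpha'\in\Phi$ be any root not orthogonal to $\alpha$. If $\alpha'\in\Phi'$, it is adjacent to $\alpha$. Otherwise it is adjacent to $\gamma$ or to $s_\alpha\gamma$, because their difference is a nonzero multiple of $\alpha$. In both cases $c_{\alpha'}=c_\alpha$. So $c$ is constant on $\Phi$.

\emph{The case $\dim\mf t=1$.} Here $\mf g$ is $\mf{su}(2)$, $\mf{sl}_2(\CC)$, $\mf{sl}_3(\RR)$ or $\mf{sl}_2(\RR)$. In the first two cases $Q_0$ is an interval, and $\mc I$ has stalk $\mf c$ in the interior and $0$ at the ends. So $H^1\cong\mf c$ has dimension $m$. For $\SL_3(\RR)$, the space $Q_0=[0,\pi]$ consists of rotation angles. The stalk is zero at $0$, the plane $\mf c$ in the interior, and a line of $\mf c$ at $\pi$, where the centralizer is $\mathrm{GL}_2(\RR)$. So $\dim H^1=1$. For $\mf{sl}_2(\RR)$, the space $Q_0$ is the circle $K$. The stalk is zero at the central elements of $G$ and is $\mf t$ elsewhere. So $\dim H^1$ is 1 for $\mathrm{PSL}_2(\RR)$ and 2 for $\SL_2(\RR)$.
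\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
(a) Let $\xi\in\mf c$, so that $\exp(\RR\xi)$ fixes $T$ pointwise. If $\alpha+\varrho$ is $d_G$-exact, then $\varrho(\xi)|_T$ is exact. For $\eta_b$, the period of this form along the loop generated by $\lambda\in\ker(\exp|_{\mf t})$ is $-b(\xi,\lambda)$. So $[\eta_b]=0$ forces $b(\mf c,\mf t)=0$. As $\mf t$ is also $b$-orthogonal to the root spaces, the radical of $b$ is then a nonzero ideal, and $b=0$. Thus $b\mapsto[\eta_b]$ is injective. By \eqref{H1} and Lemma~\ref{bound}, it is bijective unless $G\cong\SL_2(\RR)$, in which case $\dim H^3_G(G)=2$.

The inclusion $K\rtimes K\subset G\rtimes G$ is a homotopy equivalence at each level of the nerve. By Lemma~\ref{zigzag} and naturality, $\mu$ is therefore identified with the restriction $H^3_G(G)\to H^3_K(K)$. The classical additive isomorphism $H_K(K)\cong I(K)\otimes H^\bullet(K,\RR)$, together with $\dim\mf z\leq1$, shows that $\dim H^3_K(K)$ is $\dim\mf z$ plus the number of simple ideals of $\mf k$. This is $\dim I^2(K)$. An invariant quadratic form on $\mf k$ is determined by its restriction to $\mf t$, so the period argument shows that $b\mapsto[\eta_b]$ is an isomorphism $I^2(K)\to H^3_K(K)$. Since $\eta_b$ restricts to $\eta_{b|_{\mf k}}$, part (a) follows.

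(b) If $G$ is not complex, $I^2(G)$ is spanned by the Killing form, which is nonzero on $\mf k$. For $G\not\cong\SL_2(\RR)$ the map $\mu$ is thus injective, and so $e=0$. For $\SL_2(\RR)$, the stabilizers over $Q_0$ are $G$ and $K$. So $\mc A|_{Q_0}=0$, and $H^1(Q,\mc A)=0$ by Lemma~\ref{elliptic}.

If $G$ is complex, each $H_z$ is the complexification of $L_z$. Invariant linear forms on $\mf l_z$ therefore extend to invariant forms on $\mf h_z$, and $\mc B=0$. By Theorem~\ref{main}(d), the image of $e$ is $\ker\mu$. By (a), this kernel is spanned by the class of the imaginary part of the Killing form. In all cases Theorem~\ref{main}(b) gives the claim.

(c) By (a), $\mu$ is an isomorphism exactly when $G$ is neither complex nor $\SL_2(\RR)$, and $\dim I^2(K)=1$. The last condition means that $\mf k$ is simple or one dimensional. The list is read off from the classification of real simple Lie algebras \cite[Appendix~C]{Kn}.
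\end{proof}

\end{document}
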